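\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\winf}{\operatorname{w\text{-}infdeg}}
\newcommand{\wsup}{\operatorname{w\text{-}supdeg}}

\title{Rational equivalence of mixed polynomial algebras:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf R\'esum\'e.}
L.~Richard a montr\'e que le corps de fractions d'une alg\`ebre polynomiale mixte
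crois\'ee $S^{\La}_{n,r}(k)$ d\'etermine $n$, $r$ et, s'il est simple, le tore quantique
de matrice $\La$. Nous en donnons une preuve courte et compl\`ete, valable sur tout
corps. Elle repose sur les termes dominants et sur un d\'ecompte de sous-espaces
caract\'eristiques en caract\'eristique positive.

\medskip
\noindent{\bf Abstract.}
L.~Richard showed that the skew field of fractions of a crossed mixed polynomial algebra
$S^{\La}_{n,r}(k)$ determines $n$, $r$ and, when it is simple, the quantum torus with
matrix $\La$. We give a short and complete proof, valid over any field. It rests on
leading terms and on a count of generalized eigenspaces in positive characteristic.

\medskip
\noindent{\it Key words:} rational equivalence, Weyl skew fields, quantum tori,
reduction modulo $p$.\\
{\it MSC:} 16K40, 16S32, 16S36.

\section*{Introduction.}

Gelfand and Kirillov \cite{GK} told the Weyl skew fields apart by means of two integers.
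For quantum affine spaces integers cannot suffice, because a matrix of scalars enters the
relations. Alev and Dumas introduced invariants adapted to this quantum case in
\cite{AD1}. In \cite{AD2} they went on to the ``mixed'' case, where relations $xy-yx=1$
and $xy=qyx$ occur side by side.

Richard \cite{R2} studied a larger mixed family, the algebras $S^{\La}_{n,r}(k)$, which
have $r$ Weyl relations and a matrix $\La$ of size $n$. His main result
\cite[Th\'eor\`eme 6.1]{R2} says that the skew field of fractions determines $n$ and $r$,
and that it determines the quantum torus attached to $\La$ whenever this torus is simple.
His proof, the only one we know of, has three parts.
\begin{itemize}
\item The sum $n+r$ is a Gelfand--Kirillov transcendence degree, computed with results of
Huh and Kim \cite{HK} and of Zhang \cite{Z}.
\item The torus is recovered by passing through two successive fields of Malcev--Neumann
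series, and then quoting the theorem of \cite{R1} that endomorphisms of simple quantum
tori are bijective.
\item The integer $2r$ is identified with a new invariant, the upper w-degree. This takes
a series of embeddings into mixed Weyl skew fields. It also takes a multiparameter version
of a theorem of \cite{AD2}, for whose proof the reader is sent to \cite{AD2} and to
Richard's thesis.
\end{itemize}

The proof below uses none of these results. The main change concerns $r$, which we
describe inside the skew field itself. It is the largest $m$ for which there are commuting
elements $u_1,\dots,u_m$ and nonzero elements $z_1,\dots,z_m$ with
$[u_i,z_j]=\delta_{i,j}z_j$. Nothing is required of the $z_j$ among themselves, so the
quantum relations never have to be untangled. Once denominators are cleared, such a family
yields matrices in characteristic $p$ whose size is $p^r$ times an integer prime to $p$.
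Their eigenvalues show that this size is divisible by $p^m$.

Section 1 fixes the notation. Section 2 extends leading terms to fractions and deduces the
invariance of $n+r$. Section 3 recovers the torus from the same leading terms and the
ascending chain condition in a finitely generated abelian group. Section 4 contains the
description of $r$. Richard's theorem is then immediate; it is stated in Section 5,
together with its converse for $n=r$. Section 6, which the proof does not need, shows that
his computation of the upper w-degree also follows.

Several ideas come from earlier work. The Eulerian generators, the converse for $n=r$ and
the embedding in Section 6 are taken from \cite{R2}. Counting products after multiplying
by a common denominator goes back to \cite{GK}, and valuations are used to this end in
\cite{Z}. Reading scalar commutators on leading terms is the method of \cite{AD1,R2}.
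Lemma \ref{lattice} is the lattice form of \cite[Th\'eor\`eme 3.6]{R1}. Reduction modulo
$p$ was applied to mixed Weyl skew fields in \cite{AD2}, and to other embedding problems
by Bell, Ingalls and Ramkumar \cite{BIR}, who reduce a suitable Ore localization. We know
the proofs in \cite{AD2,R1} only through the account in \cite{R2}, and we claim no
priority for individual steps that they may share with ours.

Apart from linear algebra, we rely on two textbook facts.
\begin{itemize}
\item An iterated Ore extension of a field, formed with automorphisms and skew
derivations, is a noetherian domain. It has a skew field of fractions, in which any finite
set has a common denominator on the left and one on the right \cite[Chapters 1 and 2]{MR}.
\item A field that is finitely generated as a ring is finite
\cite[Chapter 7, Exercise 6]{AM}.
\end{itemize}

The base field $k$ is arbitrary, whereas \cite{R2} assumes characteristic zero.
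Isomorphisms and embeddings of $k$-algebras are $k$-linear.

\tableofcontents

\section{Crossed mixed polynomial algebras.}

\subsection{Definitions.}

Fix integers $n\ge1$ and $0\le r\le n$. Fix also a multiplicatively antisymmetric matrix
$\La=(\la_{i,j})\in M_n(k^*)$, which means that $\la_{i,i}=\la_{i,j}\la_{j,i}=1$.

\begin{definition}
The algebra $S^{\La}_{n,r}(k)$ has generators $y_1,\dots,y_n,x_1,\dots,x_r$ and relations
\[
y_iy_j=\la_{i,j}y_jy_i,\quad x_ix_j=\la_{i,j}x_jx_i,\quad
x_iy_j=\la_{i,j}^{-1}y_jx_i\quad(i\ne j),\qquad x_iy_i-y_ix_i=1 .
\]
It is an iterated Ore extension. We write $D^{\La}_{n,r}(k)$ for its skew field of
fractions. The quantum torus $\cO_{\La}$ has generators $y_1^{\pm1},\dots,y_n^{\pm1}$ and
relations $y_iy_j=\la_{i,j}y_jy_i$.
\end{definition}

The monomials $y^a=y_1^{a_1}\cdots y_n^{a_n}$, $a\in\Z^n$, form a basis of $\cO_\La$. They
satisfy
\[
y^ay^b=\la(a,b)\,y^by^a,\qquad\text{where}\quad
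\la(a,b)=\prod_{i,j}\la_{i,j}^{a_ib_j}.
\]

\subsection{Eulerian generators.}

Let $T^{\La}_{n,r}(k)$ be the iterated Ore extension with generators
$w_1,\dots,w_r,y_1,\dots,y_n$ and relations
\[
[w_i,w_j]=0,\qquad [w_i,y_j]=\delta_{i,j}y_j,\qquad y_iy_j=\la_{i,j}y_jy_i .
\]
It has the basis $w^by^a$, $(b,a)\in\N^r\times\N^n$, in which the product reads
\begin{equation}\label{product}
(w^by^a)(w^{b'}y^{a'})=\Big(\prod_{i>j}\la_{i,j}^{a_ia'_j}\Big)\,
w^b\prod_{i\le r}(w_i-a_i)^{b'_i}\;y^{a+a'} .
\end{equation}
The elements $w_i=y_ix_i$ and $y_j$ of $S^{\La}_{n,r}(k)$ satisfy these relations. There
$w^by^a$ is a nonzero multiple of $y^a\,y_1^{b_1}\cdots y_r^{b_r}\,x^b$ plus terms of lower
degree, so the $w^by^a$ remain linearly independent. Thus $T^{\La}_{n,r}(k)$ is a
subalgebra of $S^{\La}_{n,r}(k)$. Since $x_i=y_i^{-1}w_i$, its skew field of fractions is
$D^{\La}_{n,r}(k)$.

\medskip
\noindent{\bf Notation.}
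We abbreviate $T=T^{\La}_{n,r}(k)$ and $D=D^{\La}_{n,r}(k)$. The objects attached to a
second triple $(n',r',\La')$ are written $T'$, $D'$, $\la'$, and so on. The vectors of a
canonical basis are written $e_i$.

\section{Leading terms and a first invariant.}

\subsection{The leading exponent of a fraction.}

\begin{lemma}\label{lead}
There is a group homomorphism $v:D^*\to\Z^r\times\Z^n$, whose second component we denote
by $\nu$, with the following properties.
\begin{enumerate}
\item It vanishes on $k^*$ and sends $w_1,\dots,w_r,y_1,\dots,y_n$ to the canonical basis.
\item Elements of $D^*$ with pairwise distinct images under $v$ are linearly independent
over $k$.
\item If $f,g\in D^*$ and $fg=\mu gf$ with $\mu\in k^*$, then $\mu=\la(\nu(f),\nu(g))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the exponents $(b,a)$ lexicographically. If a nonzero $f\in T$ has highest term
$c\,w^by^a$, put $v(f)=(b,a)$ and $\ell(f)=c\,y^a$; the latter is a unit of $\cO_\La$. By
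\eqref{product}, $v(fg)=v(f)+v(g)$ and $\ell(fg)=\ell(f)\ell(g)$. As $D^*$ is the group of
fractions of the Ore monoid $T\setminus\{0\}$, both maps extend to group homomorphisms on
$D^*$, by $v(s^{-1}f)=v(f)-v(s)$ and $\ell(s^{-1}f)=\ell(s)^{-1}\ell(f)$.

Property 1 is clear. Property 2 holds in $T$, and a common left denominator reduces the
general case to this one. For Property 3, apply $\ell$ to the relation and use
$\ell(f)\in k^*y^{\nu(f)}$.
\end{proof}

\subsection{Invariance of the number of generators.}

\begin{proposition}\label{sum}
If $D\cong D'$, then $n+r=n'+r'$.
\end{proposition}

\begin{proof}
Identify $D$ with $D'$, and put $d=n+r$ and $d'=n'+r'$. Let $f_1,\dots,f_{d'}$ be the
generators $w'_i,y'_j$ of $T'$, and let $f_0=1$. Choose a nonzero $s\in T$ such that all
the $g_i=sf_i$ lie in $T$. Let $c\ge1$ bound their total degrees in $T$.

For $N\ge1$, consider the products $g_0^{N-|a|}g_1^{a_1}\cdots g_{d'}^{a_{d'}}$, where
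$a\in\N^{d'}$ and $|a|=\sum a_i\le N$. Their images under $v'$ are the distinct vectors
$Nv'(s)+a$, so they are linearly independent. By \eqref{product} they have degree at most
$cN$ in $T$. Hence
\[
\binom{N+d'}{d'}\le\binom{cN+d}{d}\qquad\text{for all }N .
\]
This forces $d'\le d$, and $d\le d'$ follows by symmetry.
\end{proof}

\section{The ``quantum'' invariant: the form $\la$.}

\subsection{Two lemmas on lattices.}

Let $L$ be a free abelian group of finite rank. A bimultiplicative form
$\la:L\times L\to k^*$ is \emph{nondegenerate} if $\la(a,\cdot)=1$ implies $a=0$. An
additive map $H$ is an \emph{isometry} from $\la$ to $\la'$ if $\la'(Ha,Hb)=\la(a,b)$ for
all $a,b$; it is not assumed to be bijective. The first lemma is standard (see
\cite{MP,R1}).

\begin{lemma}\label{torus}
\begin{enumerate}
\item If $\cO_\La$ is simple, then $\la$ is nondegenerate.
\item The tori $\cO_\La$ and $\cO_{\La'}$ are isomorphic if and only if there is a
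bijective isometry from $\la$ to $\la'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparing highest and lowest terms in a product shows that the units of $\cO_\La$ are the
$c\,y^a$ with $c\in k^*$.

1. If $a\ne0$ and $\la(a,\cdot)=1$, then $1-y^a$ is a nonzero central element that is not
a unit. It generates a proper nonzero ideal.

2. An isomorphism induces a bijective isometry between the groups of units modulo $k^*$.
Conversely, given such an isometry $H$, the assignment $y_i\mapsto y'^{\,He_i}$ respects
the relations. It sends each $y^a$ to a nonzero multiple of $y'^{\,Ha}$, so it is an
isomorphism.
\end{proof}

\begin{lemma}\label{lattice}
If $\la$ is nondegenerate on $L$, every isometry $h$ from $\la$ to itself is bijective.
\end{lemma}

\begin{proof}
Nondegeneracy makes $h$ injective, so each $h^mL$ has finite index in $L$. The values of
$\la$ generate a finitely generated group $G$, and $\Hom(L,G)$ is then finitely generated
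too. Its subgroups
\[
M_m=\{\,b\mapsto\la(a,h^mb)\ :\ a\in L\,\}
\]
increase with $m$, because $\la(a,h^mb)=\la(ha,h^{m+1}b)$. So $M_{m+1}=M_m$ for some $m$.

Given $a\in L$, there is therefore $a'\in L$ such that, for all $b$,
\[
\la(a,h^{m+1}b)=\la(a',h^mb)=\la(ha',h^{m+1}b).
\]
Thus $c=a-ha'$ pairs trivially with $h^{m+1}L$. If $q$ is the index of this subgroup, then
$\la(qc,b)=\la(c,qb)=1$ for all $b$. Hence $qc=0$, and $a=ha'$.
\end{proof}

\subsection{Recovering the torus.}

\begin{proposition}\label{quantum}
If $D\cong D'$, $n=n'$ and $\cO_\La$ is simple, then $\cO_\La\cong\cO_{\La'}$.
\end{proposition}

\begin{proof}
Identify $D$ with $D'$, and define $H,H':\Z^n\to\Z^n$ by
\[
Ha=\nu'(y^a),\qquad H'a=\nu(y'^{\,a}).
\]
By Lemma \ref{lead}(1) these maps are additive. By Lemma \ref{lead}(3), $H$ is an isometry
from $\la$ to $\la'$, and $H'$ is one from $\la'$ to $\la$. Lemmas \ref{torus}(1) and
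\ref{lattice} give $H'H\in GL_n(\Z)$. Hence $\det H=\pm1$, and Lemma \ref{torus}(2)
applies.
\end{proof}

\section{The ``classical'' invariant: the length of an Eulerian system.}

\subsection{Eulerian systems of matrices.}

\begin{definition}
An \emph{Eulerian system of length $m$} in a ring consists of elements $u_1,\dots,u_m$ and
units $z_1,\dots,z_m$ such that
\begin{equation}\label{euler}
u_iu_j-u_ju_i=0,\qquad u_iz_j-z_ju_i=\delta_{i,j}z_j\qquad(1\le i,j\le m).
\end{equation}
\end{definition}

\begin{lemma}\label{matrices}
Let $K$ be an algebraically closed field of characteristic $p>0$. If $M_d(K)$ contains an
Eulerian system of length $m$, then $p^m$ divides $d$.
\end{lemma}

\begin{proof}
Write $K^d=\bigoplus_{\alpha\in K^m}V_\alpha$, where
$V_\alpha=\bigcap_i\ker(u_i-\alpha_i)^d$ are the joint generalized eigenspaces of the
commuting matrices $u_i$. Since $(u_i-\alpha_i-\delta_{i,j})z_j=z_j(u_i-\alpha_i)$, the
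invertible matrix $z_j$ maps $V_\alpha$ onto $V_{\alpha+e_j}$. So $\dim V_\alpha$ is
constant on each coset of $\mathbb F_p^m$ in $K^m$, and each coset has $p^m$ elements.
\end{proof}

\subsection{Eulerian systems of fractions.}

\begin{proposition}\label{classical}
The greatest length of an Eulerian system in $D^{\La}_{n,r}(k)$ is $r$.
\end{proposition}

\begin{proof}
The elements $w_1,\dots,w_r,y_1,\dots,y_r$ form a system of length $r$. Consider any
system in $D$, of length $m$, and put $X=\{1,u_1,\dots,u_m,z_1,\dots,z_m\}$. Choose nonzero
$s,t\in T$ such that $sf$ and $ft$ lie in $T$ for all $f\in X$.

\smallskip
{\it Step 1: reduction to a finite field.}
Let $R\subset k$ be the subring generated by the $\la_{i,j}$, the nonzero coefficients of
the elements $sf$ and $ft$ ($f\in X$), and the inverses of these coefficients. It is
finitely generated, so its quotient $F$ by a maximal ideal is a finite field. Let $p$ be
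the characteristic of $F$, and put $N=|F|-1$, which is prime to $p$.

By \eqref{product}, the $R$-span $T_R$ of the monomials is a subring of $T$, and reducing
coefficients gives a ring homomorphism from $T_R$ to the domain
$\bar T=T^{\bar\La}_{n,r}(F)$. The elements $s$, $t$ and $sz_j$ have nonzero images, since
their nonzero coefficients are units of $R$.

\smallskip
{\it Step 2: a matrix representation.}
In $\bar T$ the elements $w_i^p-w_i$ are central. The $y_j^N$ commute with all the $y_i$,
because $\bar\la_{i,j}^{\,N}=1$. So these two families generate a commutative
$F$-subalgebra $P$. The right $P$-module $\bar T$ is free on the monomials $w^by^a$ with
$0\le b_i<p$ and $0\le a_j<N$, as one sees by Euclidean division of the exponents of $y_j$
by $N$ and of the polynomials in $w_i$ by $w_i^p-w_i$. Its rank is
\[
d=p^rN^n .
\]
Let $K$ be an algebraic closure of the field of fractions of $P$. Left multiplication on
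$\bar T$ defines a ring homomorphism
\[
\rho:T_R\longrightarrow\bar T\longrightarrow M_d(P)\subset M_d(K).
\]
A nonzero element of the domain $\bar T$ acts injectively, and so has nonzero determinant.
In particular $\rho(s)$, $\rho(t)$ and the $\rho(sz_j)$ are invertible in $M_d(K)$.

\smallskip
{\it Step 3: transfer of the relations.}
For $f\in X$, the identity $(sf)t=s(ft)$ in $T_R$ allows us to put
\[
\hat f=\rho(s)^{-1}\rho(sf)=\rho(ft)\rho(t)^{-1}.
\]
Then $\hat 1=1$, the $\hat z_j$ are invertible, and for $f,g\in X$ we have
\[
\rho(s)\,\hat f\,\hat g\,\rho(t)=\rho(sf)\rho(gt)=\rho(s\,fg\,t).
\]
Hence any relation $\sum\pm fg=0$ among elements of $X$ implies
$\sum\pm\hat f\hat g=0$. The relations \eqref{euler} have this form, once $z_j$ is written
$z_j\cdot1$. So the $\hat u_i,\hat z_j$ form an Eulerian system of length $m$ in $M_d(K)$.
By Lemma \ref{matrices}, $p^m$ divides $p^rN^n$, that is, $m\le r$.
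\end{proof}

\begin{corollary}\label{embed}
If $D$ embeds in $D'$, then $r\le r'$.
\end{corollary}

\begin{proof}
An embedding carries Eulerian systems to Eulerian systems.
\end{proof}

\section{Rational equivalence of the algebras $S^{\La}_{n,r}(k)$.}

We can now prove \cite[Th\'eor\`eme 6.1]{R2}, over any field.

\begin{theorem}[Richard]\label{main}
Let $n,n'\ge1$, $0\le r\le n$ and $0\le r'\le n'$. Let $\La\in M_n(k^*)$ and
$\La'\in M_{n'}(k^*)$ be multiplicatively antisymmetric. Assume that
$\Frac S^{\La}_{n,r}(k)\cong\Frac S^{\La'}_{n',r'}(k)$. Then:
\begin{enumerate}
\item $n=n'$ and $r=r'$;
\item if $\cO_\La$ is simple, it is isomorphic to $\cO_{\La'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary \ref{embed} gives $r=r'$, and Proposition \ref{sum} then gives $n=n'$.
Assertion 2 is Proposition \ref{quantum}.
\end{proof}

For $n=r$ there is a converse \cite[Th\'eor\`eme 6.3]{R2}. We include Richard's change of
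variables for completeness.

\begin{corollary}[Semi-classical case]
Assume that $\cO_\La$ is simple. Then $D^{\La}_{n,n}(k)\cong D^{\La'}_{n,n}(k)$ if and
only if $\cO_\La\cong\cO_{\La'}$.
\end{corollary}

\begin{proof}
Necessity is Theorem \ref{main}. Conversely, Lemma \ref{torus} provides an isometry
$H\in GL_n(\Z)$ from $\la$ to $\la'$. Since $[w'_l,y'^{\,a}]=a_l\,y'^{\,a}$, the formulas
\[
y_i\mapsto y'^{\,He_i},\qquad w_j\mapsto\sum_l(H^{-1})_{j,l}\,w'_l
\]
define a homomorphism $T\to D'$. It maps each $k[w]\,y^a$ bijectively onto
$k[w']\,y'^{\,Ha}$, so it is injective. Its image generates the skew field $D'$, so it
extends to an isomorphism $D\to D'$.
\end{proof}

\section{Application to the w-degrees.}

A \emph{mixed Weyl skew field} is the skew field of fractions of the tensor product of a
Weyl algebra $A_m(k)$, finitely many quantum planes and a commutative polynomial algebra.
Apart from $k$ itself, each of them has the form $D^{\La'}_{n',m}(k)$ with $\La'$ block
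diagonal. For a skew field $E$ over $k$, the lower w-degree $\winf E$ is twice the
supremum of the $m$ such that $\Frac A_m(k)$ embeds in $E$. The upper w-degree $\wsup E$
is the least lower w-degree of a mixed Weyl skew field in which $E$ embeds. The following
statement combines \cite[Th\'eor\`emes 5.2.2 and 5.4.5]{R2}.

\begin{corollary}
A mixed Weyl skew field built on $A_m(k)$ has lower w-degree $2m$. For every $\La$, we have
$\wsup D^{\La}_{n,r}(k)=2r$.
\end{corollary}

\begin{proof}
Corollary \ref{embed} gives the first assertion and the inequality $\wsup D\ge2r$.

For the reverse inequality, let $T_0$ be the algebra $T$ with all the $\la_{i,j}$ replaced
by $1$. Let $Q$ be the tensor product, over the pairs $i<j$, of the planes with relations
$\xi_{i,j}\eta_{i,j}=\la_{i,j}\eta_{i,j}\xi_{i,j}$. Then $\Frac(T_0\otimes Q)$ is a mixed
Weyl skew field built on $A_r(k)$. The formulas
\[
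w_i\mapsto w_i\otimes1,\qquad
y_i\mapsto y_i\otimes\prod_{j>i}\xi_{i,j}\prod_{j<i}\eta_{j,i}
\]
define a homomorphism $T\to T_0\otimes Q$. It sends $w^by^a$ to $w^by^a\otimes q_a$ with
$q_a\ne0$. It is therefore injective, and it extends to $D$.
\end{proof}

\end{document}
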